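\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\cP{\mathcal P}
\newcommand\cL{\mathcal L}
\newcommand\mm{\mathbf m}
\newcommand\ii{\mathbf i}
\newcommand\St{\mathrm{St}}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\title[Square-hexagon lattices and polynomial division]
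{Limit shape and Gaussian free field on square-hexagon lattices by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the law of large numbers and of the convergence to the
Gaussian free field, due to Boutillier and Li, for the height function of
periodically weighted dimers on a contracting square-hexagon lattice with an
arbitrary boundary row. Moments of the height function are expressed exactly
through difference operators on polynomials in one variable. After division by
the polynomial vanishing on the boundary row, these operators converge to
multiplications by Laurent series. One computation, of the trace of a
commutator, then gives both the limit shape and Wick's formula.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimer model} on a finite weighted graph is the random perfect matching
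whose law is proportional to the product of the weights of its edges. We consider
it on contracting square-hexagon lattices. These graphs are stacks of layers cut
from the square grid or from the hexagonal lattice, resting on a bottom row from
which an arbitrary set of vertices has been removed. Their matchings include
lozenge tilings of sawtooth domains and domino tilings of rectangular Aztec
diamonds.

On a large planar bipartite graph, the height function of a random matching is
expected to be close to a deterministic limit shape~\cite{CKP,KO}, and to
fluctuate around it as a Gaussian free field in suitable
coordinates~\cite{Ke,BF}. For lozenge tilings of sawtooth polygons,
Petrov~\cite{Pe} obtained the free field by steepest descent analysis of a
correlation kernel. Bufetov and Gorin~\cite{BG1,BG2} treated general boundary rows
by their method of Schur generating functions, which Bufetov and Knizel~\cite{BK}
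applied to rectangular Aztec diamonds. Later approaches use dynamical loop
equations~\cite{GH} or Macdonald processes~\cite{LV}, and much more general
domains have now been reached for lozenge tilings~\cite{BGG,Hu}.

For square-hexagon lattices with periodic weights, the limit shape and the free
field are the main results of Boutillier and Li~\cite{BL}. Their proof rests on the
asymptotics of normalized Schur functions~\cite{GP}, on the general limit theorems
of~\cite{BG1,BG2}, and on an expansion of a unitary matrix integral in Hurwitz
numbers.

We prove both results, under hypotheses that contain those of~\cite{BL}, with
none of these tools, and with no correlation kernel or loop equation. Let $P$ be
the polynomial whose roots are the $N$ rescaled boundary vertices. Position on a
given row is represented by an explicit operator on $\RR[t]$, built from the shift
$t\mapsto t+1/N$. If a polynomial $q$ is replaced by the Laurent series $q/P$, the
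shift becomes in the limit a multiplication, because $P(t+1/N)/P(t)$ converges,
and reduction modulo $P$ becomes the projection onto negative powers of $t$. As a
result, the traces of commutators that we need are sums of boundedly many
convergent terms. They give the Gaussian fluctuations by an induction on the order
of the moment, and they give the limit shape because $F'=[\frac d{dt},F]$.

The closest earlier method is that of Breuer and Duits~\cite{BD} and
Duits~\cite{Du}, who read Gaussian fluctuations from recurrence matrices that are
asymptotically Toeplitz near the index $N$. Our covariance~\eqref{eq:C} has the
same form as theirs. Their theorems assume biorthogonal families with a banded
recurrence and do not yield the limit shape; division by $P$ is what lets us
handle an arbitrary boundary row. Sums of determinants over interlacing
configurations, and interpolation at the boundary row, also underlie the kernel
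computations of~\cite{Me,Pe,DM}. The commutator argument for Wick's formula is the
usual one from the boson--fermion correspondence~\cite{KR}, and
Lemma~\ref{lem:biane} is due to Biane~\cite{Bi}. Apart from textbook facts, we
prove everything we use. The further results of~\cite{BL}, on cloud curves, on
turning points and on staircase boundaries with general weights, are not discussed.

Section~\ref{sec:comb} describes the model and derives the exact formula for its
moments. Section~\ref{sec:ls} takes the limit in this formula and proves the law
of large numbers (Theorem~\ref{thm:lln}). Section~\ref{sec:dens} computes the
limiting density, which identifies the liquid region. Section~\ref{sec:gff} proves
the convergence to the Gaussian free field (Theorem~\ref{thm:gff}), and
Section~\ref{sec:ex} works out the Aztec diamond.

\section{Combinatorics}\label{sec:comb}

This section encodes matchings by particles, reduces the problem to the case where
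one family of weights equals $1$, and expresses the moments of the particle system
through operators on polynomials.

\subsection{The lattice and its weights}

Fix $n\ge1$ and an $n$-periodic sequence $y_1,y_2,\ldots$ of nonnegative numbers.
Layer $s$ will be of square type if $y_s>0$ and of hexagonal type if $y_s=0$.

\begin{definition}
Let $1=\Omega_1<\dots<\Omega_N$ be integers, let $x_1,\dots,x_N>0$, and put
$W_s=\Omega_N-\#\{i\le s:y_i=0\}$. The \emph{contracting square-hexagon lattice}
has white vertices $\circ_{0,\Omega_i-1}$ ($1\le i\le N$) and, for $1\le s\le N$,
black vertices $\bullet_{s,j}$ ($0\le j\le W_s$) and white vertices $\circ_{s,j}$
($0\le j<W_s$). For $1\le s\le N$,
\begin{itemize}
\item $\circ_{s-1,j}$ is joined to $\bullet_{s,j}$ with weight $1$ and, if
$y_s>0$, to $\bullet_{s,j+1}$ with weight $y_s$;
\item $\circ_{s,j}$ is joined to $\bullet_{s,j}$ with weight $x_s$ and to
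$\bullet_{s,j+1}$ with weight $1$.
\end{itemize}
\end{definition}

This is the weighted graph of~\cite{BL}; our white row $s$ is row $2s+1$ there. We
write $\PP,\EE$ for its dimer measure and expectation, and $\PP_1,\EE_1$ for those
obtained by setting every $x_i$ equal to $1$. The $\Omega_i$ and $x_i$ depend on
$N$, subject to the following standing assumption.

\begin{assumption}\label{ass}
As $N\to\infty$, we have $\Omega_N=O(N)$, the measures
$\frac1N\sum_i\delta_{\Omega_i/N}$ converge weakly to a measure $\mm$, and
$N\max_i|x_i-1|\to0$.
\end{assumption}

The first two conditions hold for the regular sequences of boundary rows
of~\cite{BL}. The third is the hypothesis of their central limit theorem, and
follows from either hypothesis of their law of large numbers. Note that $\mm$ has
compact support and a density bounded by $1$.

\subsection{Perfect matchings and particles}

Call a white vertex a \emph{particle} if it is matched to the row above it. Let
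$\ell^s=(\ell^s_1<\ell^s_2<\cdots)$ list the indices $j$ of the particles of row
$s$, so that $\ell^0_i=\Omega_i-1$. Let $\eta^s$ list the indices of the black
partners of the particles of row $s-1$. We write $|\ell|=\sum_i\ell_i$. The
following encoding is that of~\cite{BK,BBCCR}.

\begin{lemma}\label{lem:part}
Perfect matchings are in bijection with sequences of strictly increasing integer
tuples $\eta^1,\ell^1,\dots,\eta^N,\ell^N$, where $\eta^s$ has $N-s+1$ entries,
$\ell^s$ has $N-s$ entries, and
\begin{equation}\label{eq:inter}
\eta^s_i-\ell^{s-1}_i\in\{0,1\},\qquad \eta^s_i\le\ell^s_i<\eta^s_{i+1},
\end{equation}
with $\eta^s=\ell^{s-1}$ if $y_s=0$. With $0^0=1$, the weight of the matching is
\[
\prod_{s=1}^N y_s^{|\eta^s|-|\ell^{s-1}|}\,x_s^{|\eta^s|-|\ell^s|-(N-s)}.
\]
\end{lemma}

\begin{proof}
The first condition and the power of $y_s$ describe the edges going up from white
row $s-1$. The black and white rows $s$ form a path
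$\bullet_{s,0}\circ_{s,0}\bullet_{s,1}\cdots\bullet_{s,W_s}$. Delete from it the
black vertices indexed by $\eta^s$; the other black vertices must be matched
inside the path. The two end pieces are balanced. Their matchings are forced, and
use $\eta^s_1$ edges of weight $x_s$ in all. The piece between $\eta^s_i$ and
$\eta^s_{i+1}$ has one extra white vertex, so it contains exactly one particle
$\ell^s_i$. This can be any of its white vertices, and the rest of the piece is
then matched in a unique way, with $\eta^s_{i+1}-\ell^s_i-1$ edges of weight $x_s$.
\end{proof}

\subsection{Partition function and the weights $x_i$}

The next lemma is the only place where the $x_i$ play a role.

\begin{lemma}\label{lem:x}
We have $\EE_1\bigl(\frac{d\PP}{d\PP_1}-1\bigr)^2\to0$. Hence
$\EE U_N-\EE_1U_N\to0$ for all random variables $U_N$ with $\EE_1U_N^2$ bounded.
\end{lemma}

\begin{proof}
Subtracting $(0,1,2,\dots)$ from each tuple and reversing it gives a partition;
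let $\omega$ be the one given by $\ell^0$. The conditions~\eqref{eq:inter} add a
vertical strip and remove a horizontal strip, whose sizes are the exponents in
Lemma~\ref{lem:part}. Summing from the top row down, the branching and Pieri rules
for Schur polynomials~\cite[I.5]{Ma} give the partition function
\[
Z(x)=s_\omega(x_1,\dots,x_N)\prod_{1\le i\le j\le N}(1+y_ix_j).
\]
Put $\Phi(u)=\log Z(e^{u_1},\dots,e^{u_N})$. At $u_i=2\log x_i$ we have
\[
\log\EE_1\Bigl(\frac{d\PP}{d\PP_1}\Bigr)^2=\Phi(u)-2\Phi(u/2)+\Phi(0).
\]
It suffices to bound this by $O(N^2\delta^2)$, where $\delta=\max|u_i|$. By
continuity we may take the $u_i$ distinct. Each factor $1+y_ix_j$ contributes
$O(\delta^2)$. The function $\sigma(u)=s_\omega(e^{u_1},\dots,e^{u_N})$ is a
positive combination of exponentials, so $\psi=\log\sigma$ is convex. It is also
symmetric, with $\sum_i\partial_i\psi$ constant. Its contribution is therefore at
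most
\begin{equation}\label{eq:psi}
\frac12\,u\cdot\bigl(\nabla\psi(u)-\nabla\psi(0)\bigr)
=\frac1{2N}\sum_{i<j}(u_i-u_j)(\partial_i\psi-\partial_j\psi)(u),
\end{equation}
and every term of this sum is nonnegative. By the definition of $s_\omega$,
\[
\sigma(u)\prod_{i<j}2\sinh\frac{u_i-u_j}2=\det\bigl(e^{u_il_j}\bigr),
\qquad l_j=\omega_j+\tfrac{N+1}2-j .
\]
The determinant is an eigenfunction of the Laplacian $\nabla^2$ with eigenvalue
$\sum l_j^2$. The product is the determinant for $\omega=0$, so it too is an
eigenfunction, with a nonnegative eigenvalue. Applying $\nabla^2$ and using
$\nabla^2\sigma\ge0$, we find
\[
\sum_{i<j}\coth\Bigl(\frac{u_i-u_j}2\Bigr)(\partial_i\psi-\partial_j\psi)
\le\sum_jl_j^2=O(N^3).
\]
Since $0\le v\tanh(v/2)\le2\delta^2$ for $|v|\le2\delta$, the
quantity~\eqref{eq:psi} is $O(N^2\delta^2)$. The last assertion follows from the
Cauchy--Schwarz inequality.
\end{proof}

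\subsection{An exact formula for the moments}

For $F\in\RR[t]$ put
\[
Y_s(F)=\sum_{i=1}^{N-s}F(\ell^s_i/N).
\]
Let $\cP_k\subset\RR[t]$ be the space of polynomials of degree less than $k$. A
polynomial also denotes the operator of multiplication by it. Let
$Tq(t)=q(t+1/N)$. For $y\ge0$ the operator $1+yT$ preserves degrees, so it is
invertible on $\RR[t]$. Define
\[
L_s=(T-1)^s\prod_{j=1}^s(1+y_jT)^{-1}.
\]
This operator is onto, its kernel is $\cP_s$, and $L_st^s$ is a nonzero constant.

The antisymmetric polynomials in $k$ variables are spanned by the determinants
$q_1\wedge\dots\wedge q_k=\det(q_j(t_i))$. An operator $A$ on $\RR[t]$ acts on
them by
\[
\wh A\,(q_1\wedge\dots\wedge q_k)=\sum_jq_1\wedge\dots\wedge Aq_j\wedge\dots\wedge q_k .
\]
Then $[\wh A,\wh B]=\wh{[A,B]}$, and $\wh F$ is multiplication by $\sum_iF(t_i)$.
Let $V=1\wedge t\wedge\dots\wedge t^{N-1}$. For an operator $O$ on antisymmetric
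polynomials in $N$ variables, set
\[
\langle O\rangle=\frac{(OV)(\ell^0/N)}{V(\ell^0/N)} .
\]

\begin{proposition}\label{prop:exact}
Let $0\le s_1\le\dots\le s_r\le N$. Let $F_j$ be polynomials and $A_j$ operators
with $L_{s_j}A_j=F_jL_{s_j}$. Then $A_j$ preserves $\cP_{s_j}$, and if $c_j$ is its
trace on that space,
\[
\EE_1\prod_{j=1}^r\bigl(Y_{s_j}(F_j)+c_j\bigr)=\langle\wh A_1\cdots\wh A_r\rangle .
\]
\end{proposition}

\begin{proof}
Let $K_s$ be the transfer operator of layer $s$, that is,
\[
(K_sf)(\ell^{s-1}/N)=\sum_{\eta^s,\,\ell^s}y_s^{|\eta^s|-|\ell^{s-1}|}f(\ell^s/N),
\]
with the sum over~\eqref{eq:inter}. Put $k=N-s$ and take
$f=(T-1)p_1\wedge\dots\wedge(T-1)p_k$. The sum over $\ell^s$ telescopes in each
row of the determinant and gives
\[
\det\bigl(p_j(\eta^s_{i+1}/N)-p_j(\eta^s_i/N)\bigr)
=(1\wedge p_1\wedge\dots\wedge p_k)(\eta^s/N).
\]
The right side vanishes when two entries of $\eta^s$ coincide. We may thus sum over
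these entries independently, which applies $1+y_sT$ to each factor. With
$p_j=(1+y_sT)^{-1}L_{s-1}q_j$ this reads
\[
K_s(L_sq_1\wedge\dots\wedge L_sq_k)
=(1+y_s)\;1\wedge L_{s-1}q_1\wedge\dots\wedge L_{s-1}q_k .
\]
As $L_s$ is onto, the wedges on the left span all antisymmetric polynomials in $k$
variables. Since $1$ is a multiple of $L_{s-1}t^{s-1}$, induction on $s$ gives
constants $\gamma_s\ne0$ such that
\begin{equation}\label{eq:K}
K_1\cdots K_s(L_sq_1\wedge\dots\wedge L_sq_k)
=\gamma_s\;1\wedge t\wedge\dots\wedge t^{s-1}\wedge q_1\wedge\dots\wedge q_k .
\end{equation}
Suppose that $L_sA=FL_s$. Then $A$ preserves $\ker L_s=\cP_s$; let $c$ be its trace
there. Applying $\wh A$ to~\eqref{eq:K} shows that
\begin{equation}\label{eq:intertwine}
\wh A\,K_1\cdots K_s=K_1\cdots K_s\,(\wh F+c).
\end{equation}
By Lemma~\ref{lem:part}, the expectation in the statement is computed as follows:
insert $\wh F_j+c_j$ just after the first $s_j$ factors of $K_1\cdots K_N1$,
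evaluate at $\ell^0/N$, and divide by the value without insertions. Move the
insertions to the left by~\eqref{eq:intertwine}, starting with $j=1$, and use
$K_1\cdots K_N1=\gamma_NV$.
\end{proof}

Such operators $A_j$ are explicit. Let $Sq$ be the polynomial with $(T-1)Sq=q$ and
$(Sq)(0)=0$, and define
\begin{equation}\label{eq:X}
X_s=t-\frac sN\,TS+\frac1N\sum_{j=1}^sy_jT(1+y_jT)^{-1}.
\end{equation}
From $[T,t]=T/N$ we get $[\varphi(T),t]=T\varphi'(T)/N$ for every rational function
$\varphi$ regular at $1$. For $\varphi(T)=L_s$ this says $[L_s,t]=L_s(t-X_s)$, that
is, $L_sX_s=tL_s$. Hence
\begin{equation}\label{eq:LX}
L_sF(X_s)=FL_s\qquad(F\in\RR[t]).
\end{equation}

Finally, let $P(t)=\prod_i(t-\ell^0_i/N)$, and let $\Pi q\in\cP_N$ be the remainder
of $q$ modulo $P$. Set
\[
\tau(A)=\tr(\Pi A\Pi),\qquad \wt A=\wh A-\tau(A).
\]
The value of $q_1\wedge\dots\wedge q_N$ at $\ell^0/N$ depends only on the $q_j$
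modulo $P$, and an endomorphism $A$ of an $N$-dimensional space acts on the $N$th
exterior power, through $\wh A$, by its trace. Consequently
$\langle\wt A\rangle=0$ for all $A$, and for every $O$,
\begin{equation}\label{eq:kill}
\langle O\wt A\rangle=0\ \text{ if $A$ preserves $\cP_N$},\qquad
\langle\wt AO\rangle=0\ \text{ if $A$ preserves $P\,\RR[t]$}.
\end{equation}

\section{The Limit Shape}\label{sec:ls}

We now let $N\to\infty$ in Proposition~\ref{prop:exact}. This yields the Gaussian
behavior of the $Y_s(F)$ and the leading order of their means, and from these the
law of large numbers.

\subsection{Symbols of operators}

We use formal Laurent series $g=\sum_jg_jt^j$ with finitely many positive powers.
Write $g_+$ for the polynomial part, $g_-=g-g_+$, and $\Res g=g_{-1}$. A sequence
of such series \emph{converges} if its degrees are bounded above and each
coefficient converges. Multiplication is continuous for this convergence.
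Functions meromorphic at infinity are identified with their expansions there. The
following ones will describe the limit:
\begin{gather*}
\St(t)=\int\frac{\mm(du)}{t-u},\qquad z(t)=e^{\St(t)}=1+\frac1t+\cdots,\\
J(t)=\frac z{z-1}-\frac1n\sum_{j=1}^n\frac{y_jz}{1+y_jz},\qquad
\chi_\kappa(t)=t-\kappa J(t).
\end{gather*}

\begin{definition}
An operator $A$ on $\RR[t]$, depending on $N$, has \emph{symbol} $a$ if it raises
degrees by at most a constant independent of $N$, and if
\[
q/P\to g\quad\text{implies}\quad (Aq)/P\to ag
\]
for all polynomials $q$ depending on $N$.
\end{definition}

Symbols add and multiply. In particular, the commutator of two operators with
symbols has symbol $0$. For $\Pi$, Euclidean division gives the exact identity
\begin{equation}\label{eq:Pi}
(\Pi q)/P=(q/P)_- .
\end{equation}

\begin{lemma}\label{lem:symb}
Let $\partial=d/dt$. Then $\partial/N$ has symbol $\St$, and for $\kappa\in[0,1]$
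the operator $X_{\lfloor\kappa N\rfloor}$ has symbol $\chi_\kappa$.
\end{lemma}

\begin{proof}
By Assumption~\ref{ass}, uniformly near infinity and hence coefficientwise,
\[
\frac{P'}{NP}=\frac1N\sum_i\frac1{t-\ell^0_i/N}\to\St,\qquad
z_N:=\frac{TP}P=\prod_i\Bigl(1+\frac1{N(t-\ell^0_i/N)}\Bigr)\to z .
\]
Since $q'/P=(q/P)'+(P'/P)(q/P)$ and $(Tq)/P=z_N\,T(q/P)$, the operators
$\partial/N$ and $T$ have symbols $\St$ and $z$.

Next suppose that $q/P\to g$, and write $(Sq)/P=\sum_mv_mt^m$. Its degree is
bounded, as $S$ raises degrees by one. We have
\[
q/P=\sum_mv_m\bigl(z_N\cdot(t+1/N)^m-t^m\bigr).
\]
The $m$th bracket has degree at most $m-1$ and converges to
$(z-1)t^m=t^{m-1}+\cdots$. Solving this triangular system from the top degree down,
we see that each $v_m$ converges, and that the limit of $(Sq)/P$ is $g/(z-1)$. So
$S$ has symbol $1/(z-1)$. The same argument, with the brackets
$t^m+yz_N\cdot(t+1/N)^m=(1+y)t^m+\cdots$, shows that $(1+yT)^{-1}$ has symbol
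$1/(1+yz)$. Substitute in~\eqref{eq:X} and use the periodicity of the $y_j$.
\end{proof}

\subsection{Traces of commutators and Wick's formula}

For Laurent series $a,b$ define the finite sum
\begin{equation}\label{eq:C}
C(a,b)=\sum_{j\ge1}j\,a_{-j}b_j=\Res(a_-\,b')=-\Res(a'\,b_+).
\end{equation}

\begin{lemma}\label{lem:trace}
If $A$ and $B$ have symbols $a$ and $b$, and $A$ preserves $\cP_N$, then
$\tau([A,B])\to C(a,b)$.
\end{lemma}

\begin{proof}
Since $A\Pi=\Pi A\Pi$, cyclicity of the trace of finite rank operators gives
$\tau(BA)=\tr(\Pi A\Pi B\Pi)$, and then
\[
\tau([A,B])=\tr\bigl(\Pi A(1-\Pi)B\Pi\bigr)=\tr\bigl((1-\Pi)B\Pi A(1-\Pi)\bigr).
\]
Let $B$ raise degrees by at most $d$. The range of the last operator lies in the
span of $P,tP,\dots,t^{d-1}P$. Its trace is thus the sum over $0\le m<d$ of the
coefficient of $t^m$ in $(B\Pi A\,t^mP)/P$. By~\eqref{eq:Pi}, this coefficient
converges to that of $t^m$ in $b\,(at^m)_-$, which is $\sum_{j>m}a_{-j}b_j$. As
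$\deg b\le d$, the sum over $m$ is $C(a,b)$.
\end{proof}

\begin{proposition}\label{prop:wick}
Let $0\le\kappa_1\le\dots\le\kappa_r\le1$ and $F_1,\dots,F_r\in\RR[t]$. Put
$Y^{(j)}=Y_{\lfloor\kappa_jN\rfloor}(F_j)$ and $a^{(j)}=F_j\circ\chi_{\kappa_j}$.
Then
\begin{equation}\label{eq:wick}
\EE\prod_{j=1}^r\bigl(Y^{(j)}-\EE Y^{(j)}\bigr)\longrightarrow
\sum_{\substack{\text{pairings}\\\text{of }\{1,\dots,r\}}}\
\prod_{\text{pairs }i<j}C\bigl(a^{(i)},a^{(j)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\langle\wt A_1\cdots\wt A_r\rangle$ converges to the right side
of~\eqref{eq:wick} for any operators $A_j$ having any symbols $a^{(j)}$. This is
clear for $r=0,1$, and we proceed by induction. Write $a=a^{(1)}$, and let
\[
B=(A_1-a_+)-(1-\Pi)(A_1-a_+)\Pi .
\]
Then $B$ preserves $\cP_N$, and $A_1-B$ preserves $P\,\RR[t]$. Moreover $B$ has
symbol $a_-$, by~\eqref{eq:Pi} and because $(a_-g_-)_+=0$ for all $g$.
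By~\eqref{eq:kill} we may replace $\wt A_1$ by $\wt B$ and commute it to the right
end, where it gives zero:
\[
\langle\wt A_1\cdots\wt A_r\rangle
=\sum_{j=2}^r\Bigl\langle\wt A_2\cdots\wt A_{j-1}
\Bigl(\wt{[B,A_j]}+\tau([B,A_j])\Bigr)\wt A_{j+1}\cdots\wt A_r\Bigr\rangle .
\]
The terms containing $\wt{[B,A_j]}$ have $r-1$ factors, one of which has symbol
$0$, so they tend to $0$ by induction. In the other terms,
$\tau([B,A_j])\to C(a_-,a^{(j)})=C(a,a^{(j)})$ by Lemma~\ref{lem:trace}, and the
induction hypothesis applies to the remaining $r-2$ factors. This proves the claim.

Take $A_j=F_j(X_{\lfloor\kappa_jN\rfloor})$. By~\eqref{eq:LX} and
Proposition~\ref{prop:exact}, $\tau(A_j)=\EE_1Y^{(j)}+c_j$. Expanding the product
and using that proposition again, we get
\[
\EE_1\prod_j\bigl(Y^{(j)}-\EE_1Y^{(j)}\bigr)=\langle\wt A_1\cdots\wt A_r\rangle .
\]
With Lemma~\ref{lem:symb} and the claim, this proves~\eqref{eq:wick} for $\EE_1$. In
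particular every such product has a bounded second moment under $\PP_1$, so by
Lemma~\ref{lem:x} its expectation under $\PP$ has the same limit. The case $r=1$
gives $\EE Y^{(j)}-\EE_1Y^{(j)}\to0$, so the centering can be changed as well.
\end{proof}

\subsection{Counting measures and the height function}

The height function of a matching at abscissa $u\in\ZZ_{\ge0}$ on white row $s$ is,
in the normalization of~\cite[Section~3.2]{BL},
\[
h(u,s)=2s-2u+4\,\#\{i:\ell^s_i<u\}.
\]

\begin{theorem}[Law of large numbers]\label{thm:lln}
For each $\kappa\in[0,1]$ and $s=\lfloor\kappa N\rfloor$, the measure
$\frac1N\sum_i\delta_{\ell^s_i/N}$ converges in probability, weakly and in moments,
to the compactly supported measure $\mu_\kappa$ determined by
\begin{equation}\label{eq:mom}
\int F'\,d\mu_\kappa=\Res\bigl(\St\cdot(F\circ\chi_\kappa)'\bigr),
\qquad F\in\RR[t].
\end{equation}
Moreover, in probability and uniformly in $\chi\ge0$ and $\kappa\in[0,1]$,
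\[
\frac1N\,h(\lfloor\chi N\rfloor,\lfloor\kappa N\rfloor)\longrightarrow
2\kappa-2\chi+4\mu_\kappa([0,\chi]).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:x}, applied to indicator functions, we may work under $\PP_1$.
Let $A=[\partial,F(X_s)]$. Since $\partial$ commutes with $L_s$, \eqref{eq:LX} gives
$L_sA=F'L_s$. The trace of $A$ on $\cP_s$ is zero, because $\partial$ and $F(X_s)$
both preserve that space. As $\partial$ also preserves $\cP_N$,
Proposition~\ref{prop:exact} and Lemmas~\ref{lem:symb} and~\ref{lem:trace} give
\[
\frac1N\,\EE_1Y_s(F')=\tau\bigl([\partial/N,F(X_s)]\bigr)\longrightarrow
C(\St,F\circ\chi_\kappa).
\]
This is the right side of~\eqref{eq:mom}, since $\St_-=\St$. The variance of
$Y_s(F')/N$ is $O(N^{-2})$ by Proposition~\ref{prop:wick}. All the measures are
supported in one compact interval, so the first assertion follows.

Particles occupy distinct sites, so $\mu_\kappa$ has a density bounded by $1$.
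Therefore the rescaled height converges in probability at each $(\chi,\kappa)$.
By~\eqref{eq:inter}, the count $\#\{i:\ell^s_i<u\}$ changes by at most $2$ when $u$
or $s$ changes by $1$, and it does not depend on $u$ once $u\ge\Omega_N$. Hence
convergence on finite grids implies uniform convergence.
\end{proof}

\begin{remark}
For $\kappa<1$, the probability measure $\mm^\kappa$ of~\cite{BL} is related to
$\mu_\kappa$ by $\mu_\kappa([0,\chi])=(1-\kappa)\,\mm^\kappa([0,\frac\chi{1-\kappa}])$.
Integrating~\eqref{eq:mom} by parts and taking $z$ as the variable gives the moment
formula stated there,
\[
\int u^j\,\mm^\kappa(du)=\frac1{2\pi\ii(j+1)}\oint_1
\Bigl(\frac{\chi_\kappa}{1-\kappa}\Bigr)^{j+1}\frac{dz}z ,
\]
since $\chi_\kappa/(1-\kappa)$ is the function called $F_\kappa$
in~\cite[Section~4]{BL}.
\end{remark}

\section{The Limiting Density}\label{sec:dens}

Here we invert $\chi_\kappa$ and find where the density of $\mu_\kappa$ lies
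strictly between $0$ and $1$. Throughout, $0<\kappa<1$ and $\HH$ is the open upper
half plane.

Since $\mm$ is a probability measure with density at most $1$, we have
$-\pi<\Im\St<0$ on $\HH$, and so $\Im z<0$. Therefore
\begin{equation}\label{eq:ImJ}
\Im J=\Im\frac1{z-1}+\frac1n\sum_{j=1}^n\Im\frac1{1+y_jz}\ \ge\ \Im\frac1{z-1}>0
\qquad\text{on }\HH .
\end{equation}
Near infinity $J=t+O(1)$, with real coefficients. By the Nevanlinna representation
of holomorphic maps $\HH\to\HH$, there are $c\in\RR$ and a finite, compactly
supported measure $\rho\ge0$ on $\RR$ such that $J(t)=t+c-\int e_t\,d\rho$, where
$e_t(u)=1/(t-u)$. With the norm of $L^2(\rho)$,
\begin{equation}\label{eq:Imchi}
\Im\chi_\kappa(t)=\bigl(1-\kappa-\kappa\|e_t\|^2\bigr)\Im t .
\end{equation}
Let $D_\kappa=\{t\in\HH:\Im\chi_\kappa(t)>0\}$. By~\eqref{eq:Imchi}, this set
decreases with $\kappa$, is stable under upward translation, and contains every
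$t\in\HH$ of large modulus.

\begin{lemma}[Biane~\cite{Bi}]\label{lem:biane}
The map $\chi_\kappa$ extends to a homeomorphism
$\overline{D_\kappa}\to\overline\HH$. Its inverse $t_\kappa$ maps $\HH$
holomorphically onto $D_\kappa$ and satisfies
$|t_\kappa(\chi)-t_\kappa(\chi')|\ge\frac12|\chi-\chi'|$ on $\overline\HH$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $\kappa\|e_t\|^2\le1-\kappa$ on $\overline{D_\kappa}$. So these
$e_t$ are uniformly integrable, and the integral formula defines $\chi_\kappa$
continuously on $\overline{D_\kappa}$. For distinct $t,w\in\overline{D_\kappa}$,
\[
\frac{\chi_\kappa(t)-\chi_\kappa(w)}{t-w}=1-\kappa-\kappa\int e_te_w\,d\rho .
\]
By the Cauchy--Schwarz inequality this has modulus at most $2$. It could vanish only
if $e_t=\overline{e_w}\ne0$ in $L^2(\rho)$, which would force $t=\bar w$ and hence
$t=w$. Thus $\chi_\kappa$ is injective. It tends to infinity with $t$, so it is a
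closed map, and it is real on $\partial D_\kappa$. Hence $\chi_\kappa(D_\kappa)$ is
nonempty, open and closed in $\HH$, and the lemma follows.
\end{proof}

Near infinity, $t_\kappa$ agrees with the local inverse of
$\chi_\kappa(t)=(1-\kappa)t+O(1)$. In particular $t_\kappa(\chi)$ is real for real
$\chi$ of large modulus.

\begin{theorem}\label{thm:dens}
For almost every $\chi\in\RR$, the density of $\mu_\kappa$ at $\chi$ equals
$-\frac1\pi\arg z(t_\kappa(\chi))\in(0,1)$ if $t_\kappa(\chi)\in\HH$, and equals $0$
or $1$ if $t_\kappa(\chi)\in\RR$.
\end{theorem}

\begin{proof}
The substitution $t=t_\kappa(\chi)$ turns~\eqref{eq:mom} into
$\int F'\,d\mu_\kappa=\Res\bigl(F'\cdot\St\circ t_\kappa\bigr)$. Hence
\[
\int\frac{\mu_\kappa(du)}{\chi-u}=\St(t_\kappa(\chi))
\]
near infinity, and by analytic continuation on $\HH$. For almost every real $\chi$,
this Stieltjes transform at $\chi+\ii\epsilon$ has a finite limit as
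$\epsilon\downarrow0$, whose imaginary part is $-\pi$ times the density. This
settles the first case. In the second case, along $t=t_\kappa(\chi+\ii\epsilon)$
the function $z(t)$ has a finite nonzero limit, while
$\kappa\Im J(t)=\Im t-\epsilon\to0$. By~\eqref{eq:ImJ} the limit of $z$ is real, so
the density is $0$ or $1$.
\end{proof}

\section{Convergence to the Gaussian Free Field}\label{sec:gff}

Proposition~\ref{prop:wick} already shows that the fluctuations are Gaussian. It
remains to introduce the coordinate on the liquid region and to recognize the
covariance.

\subsection{A coordinate on the liquid region}

The \emph{liquid region} is the set where the density is neither $0$ nor $1$. For
the version of the density given by Theorem~\ref{thm:dens}, it is
\[
\cL=\{(\chi,\kappa)\in\RR\times(0,1):t_\kappa(\chi)\in\HH\}.
\]
The next statement recovers the coordinate used in~\cite{DM,BK,BL}.

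\begin{proposition}
For $(\chi,\kappa)\in\cL$, the point $t_\kappa(\chi)$ is the only root in $\HH$ of
$t-\kappa J(t)=\chi$. If $\cL$ is not empty, then
$(\chi,\kappa)\mapsto t_\kappa(\chi)$ is a homeomorphism $\cL\to\HH$, with inverse
\[
\kappa_\cL(t)=\frac{\Im t}{\Im J(t)},\qquad \chi_\cL(t)=t-\kappa_\cL(t)J(t).
\]
\end{proposition}

\begin{proof}
If $\rho=0$, then $\chi_\kappa$ is affine and $\cL$ is empty. Otherwise let
$t\in\HH$. By~\eqref{eq:Imchi}, $\chi_\kappa(t)$ is real for exactly one $\kappa$,
namely $\kappa_\cL(t)=1/(1+\|e_t\|^2)\in(0,1)$. For this $\kappa$ we have
$t+\ii\epsilon\in D_\kappa$ for all $\epsilon>0$. So $t\in\overline{D_\kappa}$, and
$t=t_\kappa(\chi_\cL(t))$. This proves the uniqueness of the root, and shows that
$(\chi_\cL,\kappa_\cL)$ is a continuous bijection $\HH\to\cL$. It is a homeomorphism
by invariance of domain.
\end{proof}

\subsection{The central limit theorem}

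The \emph{Gaussian free field} $\Xi$ on $\HH$ with Dirichlet boundary conditions is
the centered Gaussian field with covariance kernel
\[
G(t,w)=\frac1{2\pi}\log\Bigl|\frac{t-\bar w}{t-w}\Bigr|\ \ge0 .
\]
We set $G=0$ when one argument is real. For $0<\kappa\le1$ and integers $j\ge0$, let
\[
\mathbf M^\kappa_j=\int_{\{\chi:(\chi,\kappa)\in\cL\}}\chi^j\,\Xi(t_\kappa(\chi))\,d\chi .
\]
That is, $\mathbf M^1_j=0$, and the others form the centered Gaussian family with
\begin{equation}\label{eq:covM}
\operatorname{Cov}(\mathbf M^\kappa_j,\mathbf M^{\kappa'}_{j'})
=\iint_{\RR^2}\chi^j\,(\chi')^{j'}\,G\bigl(t_\kappa(\chi),t_{\kappa'}(\chi')\bigr)\,d\chi\,d\chi' .
\end{equation}
On the discrete side we use the height function in the normalization
\[
\Delta^N(u,v)=\sqrt\pi\,\#\{i:\ell^{\lfloor v\rfloor}_i\ge u\}.
\]
We can now state the central limit theorem of~\cite[Section~7]{BL}.

\begin{theorem}\label{thm:gff}
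Under Assumption~\ref{ass}, the random variables
\[
M^\kappa_j=\int_\RR\chi^j\bigl(\Delta^N(N\chi,N\kappa)-\EE\Delta^N(N\chi,N\kappa)\bigr)\,d\chi,
\qquad0<\kappa\le1,\quad j\ge0,
\]
converge to the $\mathbf M^\kappa_j$ as $N\to\infty$, in the sense of joint moments
and of finite-dimensional distributions.
\end{theorem}

\subsection{Identification of the covariance}

\begin{lemma}\label{lem:cov}
For $0<\kappa_1\le\kappa_2<1$ and $F_1,F_2\in\RR[t]$,
\[
\pi\,C(F_1\circ\chi_{\kappa_1},F_2\circ\chi_{\kappa_2})
=\iint_{\RR^2}F_1'(\chi)F_2'(\chi')\,
G\bigl(t_{\kappa_1}(\chi),t_{\kappa_2}(\chi')\bigr)\,d\chi\,d\chi',
\]
and the integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\varphi$ be holomorphic on $D_\kappa$ and meromorphic at infinity, with real
Laurent coefficients. Write the residue below as an integral over a large circle
and substitute $t=t_\kappa(\chi)$. Then deform the contour to the rectangle with
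corners $\pm R\pm\ii\epsilon$, for a large fixed $R$, using reflection in the lower
half plane. The integrand takes conjugate values on the two long sides, so
\begin{equation}\label{eq:flat}
\Res\bigl(\varphi\cdot(F\circ\chi_\kappa)'\bigr)
=-\frac1\pi\lim_{\epsilon\downarrow0}\,\Im\int_{-R}^R
\varphi(t_\kappa(\chi+\ii\epsilon))\,F'(\chi+\ii\epsilon)\,d\chi .
\end{equation}
We use this twice. Put $a=F_1\circ\chi_{\kappa_1}$ and $b=F_2\circ\chi_{\kappa_2}$.
Taking $\varphi=b_+$, $F=F_1$ and $\kappa=\kappa_1$, we obtain from~\eqref{eq:C}
\begin{equation}\label{eq:first}
\pi\,C(a,b)=\int_\RR F_1'(\chi)\,\Im b_+(t_{\kappa_1}(\chi))\,d\chi .
\end{equation}
For real $\chi$, the point $w=t_{\kappa_1}(\chi)$ lies outside $D_{\kappa_1}$, hence
outside $D_{\kappa_2}$. We claim that for all
$w\in\overline\HH\setminus D_{\kappa_2}$,
\begin{equation}\label{eq:second}
\Im b_+(w)=\int_\RR F_2'(\chi')\,G\bigl(w,t_{\kappa_2}(\chi')\bigr)\,d\chi' .
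\end{equation}
Both sides vanish for real $w$. For $w\in\HH$, take the principal branch
\[
\varphi(t)=\ii\log\frac{t-\bar w}{t-w}=-2\sum_{j\ge1}\frac{\Im(w^j)}j\,t^{-j},
\]
the expansion being at infinity. This function is holomorphic off the segment
$[\bar w,w]$, which misses $D_{\kappa_2}$ because $D_{\kappa_2}$ is stable under
upward translation. With $F=F_2$ and $\kappa=\kappa_2$, the left side
of~\eqref{eq:flat} is $-2\Im b_+(w)$. On the right side, $|\Re\varphi|\le\pi$ and
$\Im\varphi=2\pi G(w,\cdot)$. So~\eqref{eq:second} follows once we justify passing
to the limit under the integral. If $w\notin\overline{D_{\kappa_2}}$, the integrand
is bounded. Otherwise $w=t_{\kappa_2}(\chi_*)$ for a real $\chi_*$, and by
Lemma~\ref{lem:biane} the integrand is $O\bigl(1+\bigl|\log|\chi-\chi_*|\bigr|\bigr)$
uniformly in $\epsilon\le1$. In both cases dominated convergence applies.

Inserting~\eqref{eq:second} in~\eqref{eq:first} gives the formula, as an iterated
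integral. Its kernel is nonnegative and vanishes outside a bounded set, so the case
$F_1'=F_2'=1$ proves absolute convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gff}]
Let $s=\lfloor\kappa N\rfloor$ and $F(t)=t^{j+1}/(j+1)$. The integrand defining
$M^\kappa_j$ vanishes for $\chi\le0$. Integrating the contribution of each particle
over $\chi>0$ gives
\[
M^\kappa_j=\sqrt\pi\,\bigl(Y_s(F)-\EE Y_s(F)\bigr),
\]
which is $0$ for $\kappa=1$. By Proposition~\ref{prop:wick} and Lemma~\ref{lem:cov},
the joint moments of these variables converge to those of the centered Gaussian
family with covariance~\eqref{eq:covM}. Gaussian laws are determined by their
moments, so convergence in distribution follows.
\end{proof}

\section{An Example}\label{sec:ex}

We illustrate the formulas on the uniform Aztec diamond, where $\Omega_i=i$ and all
weights equal $1$. Then $\mm$ is the Lebesgue measure on $[0,1]$, so
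\[
z=\frac t{t-1},\qquad
\chi_\kappa(t)=\frac12+(1-\kappa)\Bigl(t-\frac12\Bigr)+\frac\kappa{4(t-\frac12)} .
\]
The equation $\chi_\kappa(t)=\chi$ has nonreal roots exactly when
$(\chi-\frac12)^2<\kappa(1-\kappa)$. Thus $\cL$ is the disc bounded by the arctic
circle of~\cite{JPS}. Its section at height $\kappa$ is mapped to the half circle
$|t-\frac12|^2=\frac\kappa{4(1-\kappa)}$. The variance of
$|\ell^{\lfloor\kappa N\rfloor}|/N$ converges to
$C(\chi_\kappa,\chi_\kappa)=\kappa(1-\kappa)/4$.

\end{document}
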